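\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\hext}{h_{\mathrm{ext}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\title{\sc Time-periodic N\'eel walls by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A N\'eel wall joins two opposite magnetizations of a thin ferromagnetic film by a
rotation in the film plane. Huber proved that, in a soft film, a weak time-periodic
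field with a suitably adjusted constant part produces a time-periodic solution of the
Landau-Lifshitz-Gilbert equation near this wall. We give a short proof of his theorem
that needs neither spectral theory nor the initial value problem. The time average of
the linearized equation is solved by the Lax-Milgram theorem, and the remainder is
controlled by the dissipation of energy. The proof also yields an explicit parameter
range and analytic dependence on the amplitude of the field.
\end{abstract}

\section{Introduction}

A ferromagnet typically splits into domains of nearly uniform magnetization, with
narrow walls between them (see Hubert and Sch\"afer \cite{HS}). In a thin film the
magnetization prefers to turn within the film plane, and the resulting transition is
known as a N\'eel wall. We study its response to a time-periodic field in the
one-dimensional model of a layer with thickness $\delta$, exchange length $d$, quality
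factor $Q$, and easy axis $e_2$ (see Garc\'{\i}a-Cervera \cite{Garcia} and Melcher
\cite{Melcher}). A wall is a map $m:\R\to S^2$ with $m(\pm\infty)=\pm e_2$, and its
exchange, anisotropy, and stray field energies add up to
\[
 E(m)=d^2\int\abs{m'}^2+Q\int(m_1^2+m_3^2)
 +\int\big(m_1\,\cS_\delta m_1+m_3\,(1-\cS_\delta)m_3\big)\,.
\]
Here $\cS_\delta$ is the Fourier multiplier with symbol
\[
 \sigma_\delta(\xi)=1-\frac{1-e^{-\delta\abs\xi}}{\delta\abs\xi}
 =\int_0^1\big(1-e^{-r\delta\abs\xi}\big)\,dr\,.
\]
Under an applied field $\hext e_2$, the wall evolves by the Landau-Lifshitz-Gilbert
equation (LLG)
\begin{equation}\label{eq:LLG}
 m_t=\alpha\,m\times H-m\times(m\times H)\,,\qquad \abs m=1\,,\qquad
 m(t,\pm\infty)=\pm e_2\,,
\end{equation}
where $\alpha\in\R$ and $H=-\frac12\nabla_{L^2}E(m)+\hext e_2$.

Much of what is known about moving N\'eel walls concerns a damped wave equation, which
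Capella, Melcher, and Otto \cite{CMO} derived from LLG in a thin film limit. They showed
that the static wall is nondegenerate and constructed traveling walls. The stability of
the static wall in that model is studied in \cite{CMMP}. Recently, Capella, Linse,
Melcher, Morales, and Plaza \cite{CLMMP} found oscillating walls for it when the field
changes sign after half a period, working in spaces of time-periodic functions.

For the full equation \eqref{eq:LLG}, time-periodic walls were constructed by Huber
\cite[Theorem 6.1]{Huber}. He takes $Q$ small and $\hext=\lambda h+\gamma(\lambda)$,
where $h$ is a given periodic function, the amplitude $\lambda$ is small, and the
constant $\gamma(\lambda)$ has to be determined. His proof, the only one we know of,
looks for fixed points of the period map. It solves the nonlinear initial value problem
in weighted H\"older spaces. It then shows that the linearization, which is not
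self-adjoint, is sectorial, that $0$ is an isolated semisimple eigenvalue, and that there
is no other spectrum on the imaginary axis. A spectral projection and the spectral
mapping theorem transfer these facts to the period map.

Our purpose is to prove Huber's theorem without these steps. We take the periodic orbit
itself as the unknown and use Gilbert's form of LLG, in which precession is attached to
the time derivative. The linearization then becomes
\[
 \cP=a^{-1}\partial_t+\cA\,,\qquad a=1-i\alpha\,,
\]
with a symmetric operator $\cA$. If $\cP w=f$ is tested with $w_t$ over one period, then
$\cA$ drops out. As a consequence, $\cP$ is invertible on functions with time average
zero, whatever the spectrum of $\cA$ may be. Only a static equation for the time average
is left, and one coercivity estimate solves it. This estimate requires little
information on the wall. An $L^1$-bound for the energy density replaces the uniform
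$H^2$- and $L^\infty$-bounds of \cite{Huber}, and the monotonicity of the profile, which
rests on rearrangement, is not needed.

Several ingredients are borrowed, although we prove them here. The inequality
\eqref{eq:inplane} is due to \cite{CMO} and is also used in \cite{Huber}. The parameter
$\gamma$ and the normalization of the wall position come from \cite{Huber}, where
symmetry is exploited frequency by frequency (Lemma 5.5 there). Separating the time
average from the oscillating part is a common device for periodic problems, see Kyed
\cite{Kyed} and Kyed and Sauer \cite{KS}. Lemma \ref{lem:heat} is the classical H\"older
estimate for the heat equation (compare \cite[Chapter 4]{Lunardi}).

Section \ref{sec:wall} treats the static wall and linearizes LLG. The operators $\cA$ and
$\cP$ are the subject of Sections \ref{sec:A} and \ref{sec:P}, and the periodic solutions
are obtained in Section \ref{sec:pert} (Theorem \ref{thm:main}).

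\paragraph{Notation.}
The spaces $L^q$ and $H^k$ consist of complex-valued functions on $\R$ and are regarded as
\emph{real} Banach spaces. We put $(f,g)=\re\int f\overline g$ and $\norm f^2=(f,f)$. A
prime stands for $\partial_x$. We fix $T>0$ and $0<\beta<1$, let
$C^{0,\beta}_{\mathrm{per}}(Z)$ be the space of $T$-periodic $\beta$-H\"older maps from
$\R$ to a Banach space $Z$, and set
\[
 Y=C^{0,\beta}_{\mathrm{per}}(L^2)\,,\qquad
 X=\big\{w\in C^{0,\beta}_{\mathrm{per}}(H^2)\cap C^1(\R,L^2)\;\big|\;w_t\in Y\big\}
\]
with their natural norms. The time average of $f$ is $\avg f=\frac1T\int_0^Tf(t)\,dt$,
and $X_0\subset X$, $Y_0\subset Y$ are the closed subspaces on which it vanishes.

Besides the Lax-Milgram theorem, we quote two textbook results on Banach spaces.
\begin{itemize}
\item \emph{Method of continuity} \cite[Theorem 5.2]{GT}. Let $\cP_0,\cP_1$ be bounded
linear operators and $\cP_\tau=(1-\tau)\cP_0+\tau\cP_1$. If
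$\norm w\le C\norm{\cP_\tau w}$ for all $w$ and all $\tau\in[0,1]$, and if $\cP_0$ is
onto, then $\cP_1$ is onto.
\item \emph{Implicit function theorem} \cite[Chapter 4]{BT}. If $F(z,\lambda)$ is real
analytic, $F(0,0)=0$, and $D_zF(0,0)$ is bijective, then the zeros of $F$ near $(0,0)$
form the graph of a real analytic function $z(\lambda)$.
\end{itemize}

\section{Static N\'eel walls and LLG in a moving frame}\label{sec:wall}

\paragraph{Rescaling.}
Let $\epsilon=Q$ and $\kappa=d^2Q/\delta^2$. In the variables $Qt$ and $Qx/\delta$, which
we call $t$ and $x$ from now on, LLG is equation \eqref{eq:LLG} with
\[
 H=\kappa m''-\cK m+\epsilon^{-1}\hext e_2\,,\qquad \cK m=(\cK_1m_1,\,0,\,\cK_3m_3)\,,
\]
where $\cK_1=1+\epsilon^{-1}\cS_\epsilon$ and $\cK_3=1+\epsilon^{-1}(1-\cS_\epsilon)$.
The symbol $\sigma_\epsilon$ is even and satisfies
$0\le\sigma_\epsilon(\xi)\le\min\{1,\epsilon\abs\xi/2\}$. Hence $\cS_\epsilon$ preserves
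real functions, is bounded on each $H^k$, is symmetric and nonnegative on $L^2$, and
\begin{equation}\label{eq:S}
 \epsilon^{-1}\norm{\cS_\epsilon u}\le\tfrac12\norm{u'}\qquad\text{for }u\in H^1.
\end{equation}
Our parameter range will be $0<\epsilon\le\epsilon_0$, where
\[
 \epsilon_0=\frac1{9\nu^4}\,,\qquad \nu=1+\frac1{4\sqrt\kappa}\,.
\]

\paragraph{The static wall.}
Call $m:\R\to S^1$ admissible if $m'$ and $m_1$ are square integrable, $m_1(0)=1$, and
$m_2(\pm\infty)=\pm1$. We can then write $m=(\cos\theta,\sin\theta)$ with $\theta(0)=0$
and $\theta'\in L^2$, and the rescaled energy of $m$ is
\[
 E_\epsilon(\theta)=\int W_\theta\,,\qquad
 W_\theta=\kappa(\theta')^2+\cos\theta\;\cK_1\cos\theta\,.
\]
A \emph{rescaled N\'eel wall} is a minimizer among admissible maps.

The reflection $m\mapsto(m_1,\sgn(x)\abs{m_2})$ preserves admissibility and energy, since
$m_2(0)=0$. In particular there is a minimizing sequence with $xm_2\ge0$. A subsequence
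converges locally uniformly, with $m'$ and $m_1$ converging weakly in $L^2$. The limit is
admissible because its first component lies in $H^1$ and so vanishes at infinity. By weak
lower semicontinuity it is a minimizer.

We fix any rescaled N\'eel wall, denote its phase by $\theta_\epsilon$, and abbreviate
\[
 c=\cos\theta_\epsilon\,,\quad s=\sin\theta_\epsilon\,,\quad p=\theta_\epsilon'\,,\quad
 W=W_{\theta_\epsilon}\,,\quad m_\epsilon=(c,s,0)\,.
\]

\begin{lem}\label{lem:wall}
For all $\kappa,\epsilon>0$ the wall has the following properties.
\begin{enumerate}
\item[(i)] $p,c\in H^2$ and $\kappa p'+s\,\cK_1c=0$. Moreover,
$\kappa m_\epsilon''-\cK m_\epsilon=-Wm_\epsilon$, and in particular $\kappa s''=-Ws$.
\item[(ii)] $p(0)\ne0$, $s(x)\neq0$ for $x\ne0$, and
$\theta_\epsilon(\pm\infty)=\pm\pi/2$.
\item[(iii)] $\norm W_{L^1}\le4\sqrt\kappa\,\nu^2$.
\end{enumerate}
\end{lem}

\begin{proof}
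(i) For real $\zeta\in C_c^\infty(\R)$, the map with phase $\theta_\epsilon+\zeta$ becomes
admissible after a translation and possibly a change of sign of its first component.
Neither operation affects the energy. So the first variation vanishes, that is,
$\kappa p'+s\,\cK_1c=0$. From $c\in H^1$ we get $s\,\cK_1c\in H^1$, hence $p\in H^2$ and
then $c\in H^2$. Thus $c$ and $s$ have two bounded continuous derivatives, and $W\in L^2$
is bounded and continuous. The equation for $m_\epsilon$ follows by inserting
$\kappa p'=-s\,\cK_1c$ into $c''=-sp'-cp^2$ and $s''=cp'-sp^2$.

(ii) As a nontrivial solution of the linear equation $\kappa s''=-Ws$, the function $s$
has only simple zeros. This gives $p(0)=s'(0)\ne0$. The reflected wall is also a
minimizer, so $\sgn(x)\abs s$ is differentiable by (i), which excludes a simple zero at
any $x\neq0$. Consequently $\abs{\theta_\epsilon}<\pi$, and the limits of
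$\theta_\epsilon$ follow from those of $s$.

(iii) Let $N(\theta)=\kappa\norm{\theta'}^2+\norm{\cos\theta}^2$. By \eqref{eq:S}, every
admissible map satisfies
\[
 N(\theta)\le E_\epsilon(\theta)\le\norm{W_\theta}_{L^1}
 \le N(\theta)+\tfrac12\norm{\cos\theta}\,\norm{\theta'}\le\nu N(\theta)\,.
\]
The phase $\theta_*$ of $(\sech,\tanh)(x/\sqrt\kappa)$ has $N(\theta_*)=4\sqrt\kappa$.
Therefore
$\norm W_{L^1}\le\nu E_\epsilon(\theta_\epsilon)\le\nu E_\epsilon(\theta_*)
\le4\sqrt\kappa\,\nu^2$.
\end{proof}

\paragraph{LLG as one complex equation.}
Given $w=\varphi+i\vartheta\in X$ with real $\varphi$ and $\vartheta$, we put
$\theta=\theta_\epsilon+\vartheta$ and
\begin{equation}\label{eq:frame}
\begin{aligned}
 m&=(\cos\varphi\cos\theta,\ \cos\varphi\sin\theta,\ \sin\varphi)\,,\\
 n&=(-\sin\varphi\cos\theta,\ -\sin\varphi\sin\theta,\ \cos\varphi)
    +i\,(-\sin\theta,\ \cos\theta,\ 0)\,.
\end{aligned}
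\end{equation}
Then $\abs m=1$, and $m(t,\pm\infty)=\pm e_2$ because $w(t)\in H^2$. The vectors $\re n$
and $\im n$ are an orthonormal basis of the tangent plane at $m$, and $n\times m=-in$.
Both sides of \eqref{eq:LLG} are tangent vectors. Taking the complex bilinear dot product
with $n$ therefore gives the equivalent equation $m_t\cdot n=a\,H\cdot n$, where
$a=1-i\alpha$. Written out, it is LLG in spherical coordinates:
\begin{equation}\label{eq:angles}
 \varphi_t+i\cos\varphi\;\theta_t=a\,H\cdot n\,.
\end{equation}
Now let $h\in C^{0,\beta}(\R,L^2)+C^{0,\beta}(\R,L^\infty)$ be real-valued and
$T$-periodic, and take $\hext=\lambda h+\gamma$. We have to find zeros of
\[
 F(w,\gamma,\lambda)=(a^{-1}m_t-H)\cdot n\,.
\]

\paragraph{Linearization at the static wall.}
For $w=u+iv$ with real $u$ and $v$, define
\[
 \cA w=-\kappa w''-Ww+\cK_3u+i\big(\kappa p^2v+s\,\cK_1(sv)\big)\,,\qquad
 \cP=a^{-1}\partial_t+\cA\,.
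\]
Note that $\cA=\Lambda+\cV$, where $\Lambda=1-\kappa\partial_x^2$ is an isomorphism from
$H^2$ to $L^2$, and $\cV$ is real-linear, bounded, and symmetric on $L^2$.

\begin{lem}\label{lem:F}
The map $F:X\times\R\times\R\to Y$ is real analytic, $F(0)=0$, and
\[
 DF(0)[w,\gamma,\lambda]=\cP w-i\epsilon^{-1}(\lambda h+\gamma)\,c\,.
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:wall} (i) allows us to write
\begin{equation}\label{eq:F}
 F=\big[(a^{-1}\partial_t-\kappa\partial_x^2+\cK)(m-m_\epsilon)+Wm_\epsilon\big]\cdot n
 -\epsilon^{-1}(\lambda h+\gamma)\,n_2\,.
\end{equation}
At $w=0$ the frame is $n_\epsilon=(-is,ic,1)$, so $F(0)=0$.

Pointwise multiplication is bounded from $H^2\times H^2$ to $H^2$ and from
$H^2\times(L^2+L^\infty)$ to $L^2$. It is therefore bounded from $X\times X$ to $X$ and
from $X\times Y$ to $Y$, and multiplication by $h$ is bounded from $X$ to $Y$.
Multiplication by $c$ or $s$ is bounded on both $X$ and $Y$. By the addition formulas,
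each component of $m-m_\epsilon$ and $n-n_\epsilon$ has the form
$\Phi_0+c\,\Phi_1+s\,\Phi_2$, where the $\Phi_j$ are entire power series in
$(\varphi,\vartheta)$ without constant term. These series converge in the Banach algebra
$X$. Hence the components are analytic maps from $X$ to $X$, and so is $n_2$, since
$c\in H^2$. Now \eqref{eq:F} shows that $F$ is analytic with values in $Y$.

Let $\dot m$ and $\dot n$ be the derivatives of $m$ and $n$ at $0$ in the direction
$w=u+iv$. Then $\dot m=(-sv,cv,u)$, and so
\[
 \dot m\cdot n_\epsilon=w\,,\qquad \dot m''\cdot n_\epsilon=w''-ip^2v\,,\qquad
 \cK\dot m\cdot n_\epsilon=\cK_3u+is\,\cK_1(sv)\,.
\]
Differentiating $m\cdot n=0$ gives $m_\epsilon\cdot\dot n=-w$. With these four identities,
the formula for $DF(0)$ follows from \eqref{eq:F}.
\end{proof}

\section{The linear operator $\cA$}\label{sec:A}

Here we solve the static equation $\cA w=f$. Its symmetric bilinear form on $H^1$ is
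$\cG(w,z)=\kappa(w',z')+(w+\cV w,z)$.

\begin{lem}\label{lem:coercive}
If $\epsilon\le\epsilon_0$, then $\cG$ is coercive on
$Z=\{w\in H^1\mid\im w(0)=0\}$.
\end{lem}

\begin{proof}
For $w=u+iv\in Z$ we have $\cG(w,w)=\cG(u,u)+\cG(iv,iv)$. The inequality
$\norm u_{L^\infty}^2\le\norm u\norm{u'}$, Lemma \ref{lem:wall} (iii), and \eqref{eq:S}
give
\[
 \int Wu^2+\epsilon^{-1}(\cS_\epsilon u,u)
 \le\big(4\sqrt\kappa\,\nu^2+\tfrac12\big)\norm u\norm{u'}
 \le6\sqrt\kappa\,\nu^2\norm u\norm{u'}\,.
\]
The right hand side is at most $\kappa\norm{u'}^2+9\nu^4\norm u^2$, and hence
\begin{equation}\label{eq:outofplane}
 \cG(u,u)\ge(1+\epsilon^{-1}-9\nu^4)\norm u^2\ge\norm u^2.
\end{equation}
If $v\in C_c^\infty(\R\setminus\{0\})$, then $\kappa s''=-Ws$ implies Jacobi's identity
\[
 \kappa(v')^2-Wv^2=\kappa\Big(v'-\frac{s'}s\,v\Big)^2+\kappa\Big(\frac{s'}s\,v^2\Big)',
\]
where Lemma \ref{lem:wall} (ii) permits the division by $s$. We integrate and use
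$\cK_1\ge1$ to obtain
\begin{equation}\label{eq:inplane}
 \cG(iv,iv)\ge\int(\kappa p^2+s^2)\,v^2.
\end{equation}
By density this holds for all real $v\in H^1$ with $v(0)=0$. The weight
$\kappa p^2+s^2$ is continuous, is positive by Lemma \ref{lem:wall} (ii), and tends to $1$
at infinity, so its infimum is positive. Thus $\norm w^2\le C\,\cG(w,w)$ on $Z$. Since
also $\kappa\norm{w'}^2\le\cG(w,w)+C\norm w^2$, the form is coercive.
\end{proof}

\begin{lem}\label{lem:static}
Let $\epsilon\le\epsilon_0$ and $f\in L^2$. The equation $\cA w=f$ has a solution
$w\in H^2$ if and only if $(f,ip)=0$. The solution is unique up to real multiples of $ip$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:wall} (i) we have $\cA(ip)=-i(\kappa p'+s\,\cK_1c)'=0$. As $\cA$ is
symmetric, the condition is necessary. Suppose that it holds. The Lax-Milgram theorem
gives exactly one $w\in Z$ with $\cG(w,z)=(f,z)$ for all $z\in Z$. Both sides vanish for
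$z=ip$, and $H^1=Z\oplus\R\,ip$ because $p(0)\ne0$. So $\Lambda w=f-\cV w$ holds weakly,
which implies $w\in H^2$. Any other solution lies in $Z$ after subtraction of a real
multiple of $ip$, and then it equals $w$.
\end{proof}

\section{The linear operator $\cP$}\label{sec:P}

Of the structure of $\cA$, this section uses only that $\cV$ is bounded and symmetric. We
join $\cP=\cP_1$ to a heat operator with constant coefficients by
\[
 \cP_\tau=a^{-1}\partial_t+\cA_\tau\,,\qquad \cA_\tau=\Lambda+\tau\cV\,,\qquad
 0\le\tau\le1\,.
\]
Since $\avg{\cP_\tau w}=\cA_\tau\avg w$, each $\cP_\tau$ maps $X_0$ to $Y_0$.

\begin{lem}\label{lem:heat}
The operator $\cP_0:X_0\to Y_0$ is an isomorphism.
\end{lem}

\begin{proof}
We consider the equivalent equation $w_t+a\Lambda w=g$. If $g=0$, then testing with $w$
over one period gives $\int_0^T(\Lambda w,w)\,dt=0$, because $\re a=1$. Hence $w=0$.

Now let $g\in Y_0$ with $\norm g_Y\le1$, and let $G(r)$ be the Fourier multiplier with
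symbol $e^{-ar(1+\kappa\xi^2)}$. Denoting $r$-derivatives by dots, we read off from the
symbol that $\dot G=-a\Lambda G$ and that the operator norms on $L^2$ satisfy
\[
 \norm{G(r)}+r\norm{\dot G(r)}+r^2\norm{\ddot G(r)}\le Ce^{-r/2}\qquad(r>0)\,.
\]
For $\rho\ge0$ put $w^\rho(t)=\int_\rho^\infty G(r)g(t-r)\,dr$, and let $w=w^0$. These
functions are $T$-periodic with average zero, and $w^\rho\to w$ in $L^2$, uniformly in
$t$, as $\rho\to0$. For $\rho>0$ we may differentiate in $t$ after the substitution
$r\mapsto t-r$. This yields
\begin{equation}\label{eq:wrho}
\begin{aligned}
 w^\rho_t(t)&=G(\rho)g(t-\rho)+I^\rho(t)\,,\\
 I^\rho(t)&=\int_\rho^\infty\dot G(r)g(t-r)\,dr=-a\Lambda w^\rho(t)\,,
\end{aligned}
\end{equation}
and $I^\rho$ can be differentiated in the same way. Using
$\int_\rho^\infty\dot G=-G(\rho)$ and $\int_\rho^\infty\ddot G=-\dot G(\rho)$, we find
\begin{align*}
 w^\rho_t(t)&=G(\rho)\big(g(t-\rho)-g(t)\big)
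   +\int_\rho^\infty\dot G(r)\big(g(t-r)-g(t)\big)\,dr\,,\\
 I^\rho_t(t)&=\int_\rho^\infty\ddot G(r)\big(g(t-r)-g(t-\rho)\big)\,dr\,.
\end{align*}
The two integrands have norms at most $Cr^{\beta-1}e^{-r/2}$ and $Cr^{\beta-2}$. Therefore
$w^\rho_t$ converges uniformly as $\rho\to0$, so that $w\in C^1(\R,L^2)$, and for all $t$
\[
 \norm{w_t}\le C\,,\qquad \norm{w_t-w^\rho_t}\le C\rho^\beta,\qquad
 \norm{I^\rho_t}\le C\rho^{\beta-1}.
\]
With the choice $\rho=\abs{t_1-t_2}$, these bounds and \eqref{eq:wrho} give
\[
 \norm{w_t(t_1)-w_t(t_2)}\le C\rho^\beta+\norm{I^\rho(t_1)-I^\rho(t_2)}\le C\rho^\beta.
\]
Thus $\norm{w_t}_Y\le C$. Letting $\rho\to0$ in \eqref{eq:wrho}, we obtain
$w=(a\Lambda)^{-1}(g-w_t)$. So $w$ solves the equation and $\norm w_X\le C$.
\end{proof}

The next lemma takes the place of the spectral analysis in \cite{Huber}.

\begin{lem}\label{lem:osc}
The operator $\cP:X_0\to Y_0$ is an isomorphism.
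\end{lem}

\begin{proof}
Let $w\in X_0$ and $f=\cP_\tau w$. All constants below are independent of $\tau$. By
symmetry, the function $q=(\cA_\tau w,w)$ satisfies
\[
 q(t_1)-q(t_2)=\big(\cA_\tau(w(t_1)+w(t_2)),\,w(t_1)-w(t_2)\big)\,,
\]
so $q_t=2(\cA_\tau w,w_t)$. Since $q$ is periodic and $\re a^{-1}=(1+\alpha^2)^{-1}$,
testing the equation with $w_t$ gives the dissipation identity
\[
 \frac1{1+\alpha^2}\int_0^T\norm{w_t}^2\,dt=\int_0^T(f,w_t)\,dt\,.
\]
From $\avg w=0$ and the Cauchy-Schwarz inequality we deduce
\[
 M:=\sup_t\norm{w(t)}\le\int_0^T\norm{w_t}\,dt\le(1+\alpha^2)\,T\,\norm f_Y\,.
\]
Furthermore, $\norm{w(t_1)-w(t_2)}\le\min\{2M,\,\abs{t_1-t_2}\,\norm w_X\}$, and hence
$\norm w_Y\le CM^{1-\beta}\norm w_X^\beta$. Lemma \ref{lem:heat} now shows that
\[
 \norm w_X\le C\norm{f-\tau\cV w}_Y
 \le C\norm f_Y+C\norm f_Y^{1-\beta}\norm w_X^\beta\,.
\]
Young's inequality turns this into $\norm w_X\le C\norm{\cP_\tau w}_Y$. As $\cP_0$ is
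onto, the method of continuity completes the proof.
\end{proof}

\section{Perturbation of the static wall}\label{sec:pert}

We fix the position of the wall at time $0$ by working in the closed subspace
$X_*=\{w\in X\mid\im w(0,0)=0\}$.

\begin{lem}\label{lem:iso}
If $\epsilon\le\epsilon_0$, then $D_{(w,\gamma)}F(0):X_*\times\R\to Y$ is bijective.
\end{lem}

\begin{proof}
For $f\in Y$, the equation $\cP w-i\epsilon^{-1}\gamma c=f$ splits into
\[
 \cP\big(w-\avg w\big)=f-\avg f\qquad\text{and}\qquad
 \cA\avg w=\avg f+i\epsilon^{-1}\gamma c\,.
\]
The first equation has exactly one solution $w-\avg w\in X_0$ by Lemma \ref{lem:osc}.
Since $(ic,ip)=\int s'=2$, Lemma \ref{lem:static} shows that the second one is solvable if
and only if
\begin{equation}\label{eq:gamma}
 \gamma=-\tfrac\epsilon2\,(\avg f,ip)\,,
\end{equation}
and that it then determines $\avg w\in H^2$ up to a real multiple of $ip$. Because
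$p(0)\ne0$, exactly one choice of this multiple gives $w\in X_*$.
\end{proof}

We arrive at Huber's theorem, with an explicit bound for $\epsilon$.

\begin{theorem}\label{thm:main}
Let $\alpha\in\R$, $\kappa>0$, and
$0<\epsilon\le\frac19\big(1+\frac1{4\sqrt\kappa}\big)^{-4}$, and let $\theta_\epsilon$ be
the phase of a rescaled N\'eel wall. Suppose that
$h\in C^{0,\beta}(\R,L^2)+C^{0,\beta}(\R,L^\infty)$, with $0<\beta<1$, is real-valued and
$T$-periodic. On some interval $B=(-\lambda_0,\lambda_0)$ there is a real analytic map
\[
 B\to X\times\R\,,\qquad
 \lambda\mapsto\big(\varphi^\lambda+i\vartheta^\lambda,\ \gamma(\lambda)\big)\,,
\]
vanishing at $\lambda=0$, such that
$(\varphi,\theta)=(\varphi^\lambda,\theta_\epsilon+\vartheta^\lambda)$ is a $T$-periodic
solution of \eqref{eq:angles} with $\hext=\lambda h+\gamma(\lambda)$ for each
$\lambda\in B$. The initial values $\varphi_0(\lambda)=\varphi^\lambda(0,\cdot)$ and
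$\vartheta_0(\lambda)=\vartheta^\lambda(0,\cdot)$ are analytic, hence smooth, maps from
$B$ to $H^2$.

The corresponding magnetization $m$ in \eqref{eq:frame} is a $T$-periodic solution of the
rescaled LLG, and $m(Qt,Qx/\delta)$ is a $T/Q$-periodic solution of the original LLG with
field $\hext(Qt,Qx/\delta)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:F} and \ref{lem:iso}, the implicit function theorem applies to
$F:(X_*\times\R)\times\R\to Y$. It gives an analytic curve
$(w(\lambda),\gamma(\lambda))$ through $(0,0)$ with
$F(w(\lambda),\gamma(\lambda),\lambda)=0$. We saw in Section \ref{sec:wall} that this
equation is equivalent to \eqref{eq:angles} and to LLG in either scaling. Evaluation at
$t=0$ is a bounded linear map from $X$ to $H^2$, which gives the claim on the initial
values.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[(i)] {\itshape For small $\lambda$ we have $\abs\varphi<\pi/2$, and
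\eqref{eq:angles}, solved for $\varphi_t$ and $\theta_t$, is the system called
$(LLG)_\epsilon$ in \cite{Huber}. There the periodic solution is described as the small
solution with initial values $\varphi_0(\lambda),\vartheta_0(\lambda)$ in a weighted
H\"older space on $[0,T]$. Restriction to $[0,T]$ embeds $X$ continuously in that space,
so our solution fits this description.}
\item[(ii)] {\itshape The smallness of $\epsilon$ enters only in \eqref{eq:outofplane}.
The bound $\epsilon_0$ does not depend on $\alpha$, $T$, or $h$, and it increases with
$\kappa$. One bound therefore serves for all $\kappa\ge\kappa_0>0$.}
\item[(iii)] {\itshape Formula \eqref{eq:gamma} with $f=i\epsilon^{-1}hc$ gives
$\frac{d\gamma}{d\lambda}(0)=-\frac12\int\avg h\,s'$. To first order, $\gamma$ thus
cancels the mean field acting on the wall.}
\end{enumerate}

\end{document}
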